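\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[Fundamental groups of Segre manifolds]{Fundamental groups of $\beta$-integrable\\ 2-Segre manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{I}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\H}{S^1\cdot\GL(n,\R)}
\newcommand{\GR}{G^+_2(\R^{n+2})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\theoremstyle{remark}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We show that for each $n\geq 3$ every finitely presented group is the fundamental group of a compact $2n$-manifold with a $\beta$-integrable $(2,n)$-Segre structure. In particular, there are infinitely many compact simply connected manifolds of this kind in each even dimension from six on. The same holds for para-quaternionic manifolds in each dimension $4r\geq 8$. The manifolds are obtained by cutting and regluing bundles of Hopf manifolds over surfaces. None of the glued structures has a global torsion-free $\H$-reduction, although such reductions always exist locally.
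\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the topology of the compact manifolds which carry a $\beta$-integrable Segre structure.

A $(2,n)$-Segre structure on a $2n$-manifold identifies each tangent space with $\R^2\otimes\R^n$, up to the action of $\GL(2,\R)\otimes\GL(n,\R)$. The subspaces $e\otimes\R^n$ with $e\neq0$ are the $\beta$-planes, and a maximal connected immersed submanifold whose tangent spaces are $\beta$-planes is a $\beta$-surface. The structure is $\beta$-integrable if exactly one $\beta$-surface is tangent to each $\beta$-plane.

These structures are also known as half-flat almost Grassmann or paraconformal structures~\cite{AG,BE,MS}. For $n=2$ they are the self-dual conformal structures of split signature. For even $n\geq4$ they are, up to an orientation condition, the para-quaternionic structures. They occur on the spaces of paths of torsion-free path geometries~\cite{Gr} and on the spaces of geodesics of Finsler metrics of constant positive flag curvature~\cite{Br}. In the Finsler case they come with a torsion-free reduction to $\H$, and Mettler~\cite{Me1} proved that locally such a reduction always exists.

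Local solutions are plentiful, but the known compact examples are of special topological types. A compact simply connected flat example is the oriented Grassmannian $\GR$, since its developing map is a covering. LeBrun and Mason~\cite{LM} described the self-dual deformations of $G_2^+(\R^4)=S^2\times S^2$. They also showed that a self-dual $4$-manifold of split signature whose null geodesics are all simple closed curves is homeomorphic to $S^2\times S^2$ or to a twofold quotient of it. Lam~\cite{La} extended the deformation theory to all $n$. There are further examples on nilmanifolds and on certain complex surfaces, see~\cite{DW,FPPS}. Every compact simply connected example that we know of in the literature lives on $\GR$. In positive definite signature the picture is very different: by a theorem of Taubes~\cite{Ta}, every finitely presented group is the fundamental group of a compact self-dual $4$-manifold.

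Our main result is the analogue of this statement for Segre structures in all higher dimensions. \emph{For every $n\geq3$ and every finitely presented group $G$ there are compact $2n$-manifolds with fundamental group $G$ and arbitrarily large second Betti number which carry a $\beta$-integrable $(2,n)$-Segre structure} (Theorem~\ref{main}). Thus $\beta$-integrability puts no restriction on the fundamental group, and the Grassmannian is one of infinitely many simply connected examples in its dimension. We also show that these structures have no global torsion-free $\H$-reduction (Theorem~\ref{nored}). So Mettler's local theorem has no global version, even for compact simply connected manifolds.

In \S\ref{surf} we associate a $\beta$-integrable Segre manifold $M_N$ to a surface $N$ with an arbitrary torsion-free connection and a circle bundle with connection. In \S\ref{glue} we divide one such manifold $M_\Sigma$ into two halves, embed the halves into two others, $M_{N_+}$ and $M_{N_-}$, and glue the complements together. The halves lie over subsurfaces of $\Sigma$ which need only be \emph{immersed} in $N_\pm$, and this allows us to impose arbitrary relations on the fundamental group. In \S\ref{red} we determine the torsion-free reductions of $M_N$ and show that the glued manifolds have none.

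\begin{remark}
The manifolds $M_N$ combine two known ideas. One is the Riemann extension of Patterson and Walker~\cite{PW}, which is self-dual over a surface, see~\cite{Ca}. The other is Joyce's method~\cite{Jo} of killing the circle factor of a Hopf fibre by twisting with an instanton. Gluing geometric structures along neighbourhoods of Schubert varieties is a form of Klein combination; for flag structures on $3$-manifolds it was carried out by Falbel and Mion-Mouton~\cite{FM}. Killing the relators of a presentation by a gluing follows the pattern of Gompf's construction of symplectic manifolds~\cite{Go}. What is added here is the use of immersions with crossings on both sides of the gluing.

We do not settle the case $n=2$. All our manifolds carry a free circle action and so have Euler characteristic zero, which is impossible for a compact simply connected $4$-manifold.
\end{remark}

\section{2-Segre structures over surfaces}\label{surf}

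\subsection{Definitions and conventions}

Throughout, $n\geq3$, $k=n-1$ and $\T=\R/\Z$, and all geometric objects are smooth. We use the index ranges $i,j\in\{1,2\}$, $a,b\in\{1,\dots,k\}$ and $\mu,\nu\in\{0,\dots,k\}$, together with the summation convention.

A \textit{$2$-Segre structure} on a $2n$-manifold is given by local coframings $(\zeta^i_\mu)$ which are related on overlaps by maps into $\GL(2,\R)\otimes\GL(n,\R)$. It is \textit{torsion-free} if locally there are $1$-forms $\theta^i_j$ and $\psi^\nu_\mu$ such that
\begin{equation}\label{tf}
\d\zeta^i_\mu=-\theta^i_j\wedge\zeta^j_\mu-\psi^\nu_\mu\wedge\zeta^i_\nu .
\end{equation}
A reduction of the structure group to $\H$ is the same as an almost complex structure which has the form $J=\mathsf{j}\otimes\id_n$ in these coframings. We use two known results.
\begin{itemize}
\item[(A)] For $n\geq3$, a $2$-Segre structure is $\beta$-integrable if and only if it is torsion-free~\cite{AG,MS}.
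\item[(B)] An $\H$-reduction of a $\beta$-integrable $2$-Segre structure is torsion-free if and only if $J$ is integrable~\cite[\S3]{Me1}.
\end{itemize}

\subsection{The structure equations}

Let $N$ be an oriented surface with a torsion-free connection $\nabla$ on $TN$, and let $L\to N$ be a principal $\T$-bundle with connection. We write the action of $\T$ additively. Let $V_N$ be the complement of the zero section in $TN\otimes\R^k$ and set
$$
Y_N=V_N/\R^+,\qquad M_N=(L\times_N V_N)/\R,
$$
where $t\in\R$ acts by $(\ell,v)\mapsto(\ell-t,e^tv)$. Then $Y_N$ is an $S^{2k-1}$-bundle over $N$, and $M_N$ is a circle bundle over $Y_N$ of dimension $2k+2=2n$. A Riemannian metric on $N$ gives a map
\begin{equation}\label{nu}
\lambda_N:M_N\to L,\qquad [\ell,v]\mapsto \ell+\log|v| ,
\end{equation}
and with it an identification $M_N\simeq L\times_NY_N$.

Over a small open set $U\subset N$ choose an oriented frame $(e_1,e_2)$ with dual coframe $(\omega^i)$ and connection forms $\theta^i_j$. Choose also a section $s$ of $L$ and let $\kappa$ be the pullback by $s$ of the connection form of $L$. The map $v\mapsto[s,v]$ is a covering of $M_N|_U$ by $V_N|_U$, with deck group generated by $v\mapsto \exp(1)v$. Write $v=e_i\otimes v^i$ with $v^i=(v^i_a)\in\R^k$ and define
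\begin{equation}\label{cof}
\zeta^i_0=\omega^i,\qquad \zeta^i_a=\d v^i_a+\theta^i_j\,v^j_a+\kappa\, v^i_a .
\end{equation}

\begin{proposition}\label{block}
The coframings \eqref{cof} define a $\beta$-integrable $2$-Segre structure on $M_N$.
\end{proposition}

\begin{proof}
A change of frame acts on the index $i$ only. If $s$ is replaced by $s+h$ for a real function $h$, then $v$ is replaced by $e^{-h}v$ and $\kappa$ by $\kappa+\d h$. Hence $\zeta^i_0$ is unchanged and $\zeta^i_a$ is multiplied by $e^{-h}$. The case $h=1$ covers the deck transformations. So we obtain a $2$-Segre structure on $M_N$.

Let $\Theta^i_j$ be the curvature forms of $\nabla$. We have
$$
\aligned
\d\zeta^i_0&=-\theta^i_j\wedge\zeta^j_0,\\
\d\zeta^i_a&=-\theta^i_j\wedge\zeta^j_a-\kappa\wedge\zeta^i_a+\big(\Theta^i_j+\delta^i_j\,\d\kappa\big)v^j_a .
\endaligned
$$
Since $N$ is a surface, the last term equals $r^i_a\,\omega^1\wedge\omega^2$ for some functions $r^i_a$. Set
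$$
\psi^\nu_0=0,\qquad \psi^b_a=\delta^b_a\kappa,\qquad \psi^0_a=r^1_a\,\omega^2-r^2_a\,\omega^1 .
$$
Then $-\psi^0_a\wedge\omega^i=r^i_a\,\omega^1\wedge\omega^2$ for $i=1,2$. Thus \eqref{tf} holds, and the claim follows from (A).
\end{proof}

The fibres of $M_N\to N$ are Hopf manifolds $S^{2k-1}\times S^1$. They are the leaves of the \textit{vertical foliation} $\zeta^1_0=\zeta^2_0=0$.

The construction is natural in the following sense. Let $N'$ be a second surface with a torsion-free connection, and give it the trivial circle bundle with the trivial connection. Let $\iota:N'\to N$ be a local diffeomorphism which preserves orientations and connections, and let $s$ be a parallel section of $L$ over $\iota(N')$. Then
\begin{equation}\label{lift}
\hat\iota:M_{N'}\to M_N,\qquad [t,v]\mapsto[s+t,\d\iota(v)]
\end{equation}
preserves the coframings \eqref{cof}. Hence it is a local isomorphism of $2$-Segre structures which respects the vertical foliations. It is also a map of circle bundles over the map $\bar\iota:Y_{N'}\to Y_N$ induced by $\d\iota$.

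\begin{ex}\label{spheres}
Let $N=S^2$ and let $L=S^3$ be the Hopf bundle. The pullback of $TN$ to $S^3$ is trivial, so $M_N$ is diffeomorphic to $S^3\times S^{2n-3}$. This already gives a compact simply connected example which is not a Grassmannian.
\end{ex}

\section{Gluing}\label{glue}

\subsection{Two halves}\label{halves}

Let $\Sigma$ be a closed oriented surface of genus $m\geq1$. Choose a Morse function $\varphi$ on $\Sigma$ with one maximum $o_+$, one minimum $o_-$ and $2m$ saddles, all saddles lying at level zero. After multiplying $\varphi$ by a large constant, there are pairwise disjoint oriented charts $(x,y)$ at the saddles, each defined on a neighbourhood of the square $[-2,2]^2$, in which
$$
\varphi=x^2-y^2 .
$$
We call them the \textit{saddle charts} and fix a numbering of them. Put
$$
D_\pm=\{\pm\varphi\geq1\},\qquad S=\{|\varphi|\leq1\},\qquad \Sigma_\pm=\{\pm\varphi\geq-2\}.
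$$
The sets $D_\pm$ are discs. Each of $\Sigma_\pm$ is the complement of a disc in $\Sigma$, so its fundamental group is free of rank $2m$. The surface $S$ is connected and $H_1(S)$ has rank $2m+1$.

Choose a torsion-free connection on $\Sigma$ which is the standard flat connection on each of the squares $[-2,2]^2$. Give $\Sigma$ the trivial circle bundle with the trivial connection. The surface $\Sigma\setminus\{o_\pm\}$ is parallelisable and $\GL^+(2,\R)$ is connected. So we can choose an oriented frame $(e_1,e_2)$ on it which equals $(\partial_x,\partial_y)$ on the squares. For $v=e_i\otimes v^i$ set
$$
\rho=\frac{|v^2|^2-|v^1|^2}{|v^1|^2+|v^2|^2}\in[-1,1],\qquad f=\varphi-\rho .
$$
We regard $f$ as a function on $Y_\Sigma$ and on $M_\Sigma$, with value $\pm\infty$ over $o_\pm$. Define subsets of $Y_\Sigma$ by
$$
K_\pm=\{\pm f\geq0\},\qquad H=\{f=0\},
$$
and denote their preimages in $M_\Sigma$ by $\hat K_\pm$ and $\hat H$.

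Zero is a regular value of $f$. Indeed, where $|\rho|<1$ the function $\rho$ has non-zero derivative along the fibres. At a point of $H$ with $|\rho|=1$ we have $\d\rho=0$ and $|\varphi|=1$, hence $\d f=\d\varphi\neq0$. Thus $K_\pm$ are compact manifolds with common boundary $H$.

The half $K_+$ contains the whole fibre over $D_+$ and misses the fibre where $\varphi<-1$. Over a point with $-1\leq\varphi<1$ it is the tube
\begin{equation}\label{tube}
(1-\varphi)|v^2|^2\leq(1+\varphi)|v^1|^2
\end{equation}
around the subsphere $v^2=0$.

The hypersurface $H$ lies over $S$. The fibres of $H\to S$ are $S^{k-1}\times S^{k-1}$ or $S^{k-1}$, so they are connected because $k\geq2$. For a fixed non-zero $w\in\R^k$ the formulae $v^1=\sqrt{1-\varphi}\,w$ and $v^2=\sqrt{1+\varphi}\,w$ define a continuous section. Hence $\hat H$ is connected and
\begin{equation}\label{onto}
(\lambda_\Sigma)_*:\pi_1(\hat H)\to\pi_1(S\times\T)\quad\text{is surjective.}
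\end{equation}

Finally, note the following symmetry. Replacing $\varphi$, $(x,y)$ and $(e_1,e_2)$ by $-\varphi$, $(y,-x)$ and $(e_2,-e_1)$ preserves all of our assumptions and replaces $f$ by $-f$. Therefore every statement about $K_+$ and $\Sigma_+$ has a counterpart for $K_-$ and $\Sigma_-$.

\subsection{Embedding a half}

By a \textit{strip} we mean a set $\Sigma_+\cap\{|x-c|<\delta\}$ in one of the saddle charts whose closure is contained in $\{|x|<1/2\}$. On a strip we have $|y|\leq3/2$ and $\varphi<1/4$. In particular, strips do not meet $D_+$.

\begin{lemma}\label{imm}
Let $N$ be a closed connected oriented surface and let $\varrho:\pi_1(\Sigma_+)\to\pi_1(N)$ be a homomorphism. Then there are a number $\delta>0$ and finitely many disjoint oriented coordinate squares
$$
B=\{|u^1|<\delta,\ |u^2|<\delta\}\subset N,
$$
each with two associated strips $\{|x-c|<\delta\}$ and $\{|x-c'|<\delta\}$, having the following properties. The closures of all these strips are pairwise disjoint, and for one of the squares both strips lie in the first saddle chart. Moreover, for every sufficiently small $\eta>0$ there is an orientation preserving immersion $\iota:\Sigma_+\to N$ such that
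\begin{itemize}
\item[(i)] $\iota$ induces $\varrho$ and is not surjective;
\item[(ii)] for each square $B$, the set $\iota^{-1}(B)$ is the union of its two strips, and on these $\iota$ is given by
$$
(u^1,u^2)=(x-c,\,\eta y)\quad\text{and}\quad(u^1,u^2)=(-\eta y,\,x-c');
$$
\item[(iii)] a point of $N$ outside the squares has at most one preimage.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the union of $D_+$ and the $2m$ arcs $\{y=0,\,|x|\leq1\}$. It is a deformation retract of $\Sigma_+$. Embed a neighbourhood of $D_+$ in $N$, preserving orientation. Extend this over the arcs by immersed arcs in the complement of the image of $\operatorname{int}D_+$, so that the resulting map $\Gamma\to N$ induces $\varrho$. This is possible because removing a disc from $N$ gives a surjection of fundamental groups. We add a small curl to the first arc and put the arcs in general position, so that their only multiple points are transverse double points. After reparametrising the arcs, all double points occur where $|x|<1/2$.

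At each double point, order the two branches so that their velocities form an oriented basis. There are then oriented coordinates $(u^1,u^2)$ in which the branches are $x\mapsto(x-c,0)$ and $x\mapsto(0,x-c')$. By thickening the arcs, extend our map to an orientation preserving immersion $\iota_0$ of a neighbourhood of $\Gamma$ which equals $(x-c,y)$ near $(c,0)$ and $(-y,x-c')$ near $(c',0)$. Choose $\delta$ small, and then a sufficiently thin neighbourhood $\mathcal{O}$ of $\Gamma$. Then $\iota_0|_{\mathcal O}$ is not surjective and has no multiple points outside the squares. The preimage of each square consists of the parts of $\mathcal O$ in its two strips.

It remains to compress $\Sigma_+$ into $\mathcal{O}$. Take a gradient-like vector field for $\varphi$ which equals $x\partial_x-y\partial_y$ on the squares $[-2,2]^2$. There, replace it on $\Sigma_+$ by $\tau(x)x\partial_x-y\partial_y$, where $\tau=0$ for $|x|\leq1/2$, $\tau>0$ for $|x|>1/2$ and $\tau=1$ for $|x|\geq3/4$. The forward flow $F_t$ of the new field consists of embeddings of $\Sigma_+$ into itself. On the sets $\{|x|\leq1/2\}$ it is given by $(x,e^{-t}y)$, and it maps the complement of these sets into itself.

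Outside $D_+$ and the sets $\{|x|\leq3/4\}$, the function $\varphi$ increases along the flow at a rate bounded below. So a trajectory which has not reached $D_+$ by a large time $t$ has spent all but a bounded amount of time in a saddle chart, where $|y|$ decays exponentially. Thus $F_t(\Sigma_+)\subset\mathcal{O}$ for large $t$, and $\iota=\iota_0\circ F_t$ with $\eta=e^{-t}$ has the required properties.
\end{proof}

From now on we assume $\eta<\min(1/2,\delta/2)$. By (ii) and (iii), $\iota$ embeds $D_+$, and no other point of $\Sigma_+$ is mapped to $\iota(D_+)$. The immersion has double points. Nevertheless its lift is injective on $K_+$, because at a double point the two tubes point in different directions.

\begin{lemma}\label{emb}
The map $\bar\iota$ embeds $K_+$ into $Y_N$. The projection of
$$
X=Y_N\setminus\bar\iota(K_+)
$$
to $N\setminus\iota(D_+)$ induces an isomorphism of fundamental groups.
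\end{lemma}

\begin{proof}
Over a square $B$, write elements of $V_N$ as $\partial/\partial u^i\otimes w^i$. On a strip we have $\varphi<1/4$, so \eqref{tube} implies $|v^2|\leq2|v^1|$. By (ii), the parts of $\bar\iota(K_+)$ which come from the two strips of $B$ lie in
$$
\{|w^2|\leq2\eta|w^1|\}\qquad\text{and}\qquad\{|w^1|\leq2\eta|w^2|\}.
$$
Since $2\eta<1$, these sets are disjoint from each other and from
$$
T=\{|w^1|=|w^2|\}\simeq S^{k-1}\times S^{k-1}.
$$
Together with (iii), this shows that the local diffeomorphism $\bar\iota$ is injective on the compact set $K_+$.

The projection $X\to N\setminus\iota(D_+)$ is a submersion. By Lemma~\ref{app} it suffices to show that its fibres $X_q$ are non-empty and connected, and that loops in them are contractible in $X$. This is clear if $X_q$ is the whole sphere $S^{2k-1}$.

Suppose that $q$ lies in a square $B$. Then $X_q$ is obtained from the sphere by removing at most two sets, of the form $\{|w^2|\leq\varepsilon|w^1|\}$ and $\{|w^1|\leq\varepsilon'|w^2|\}$ with $0\leq\varepsilon,\varepsilon'<1$. If both are removed, $X_q$ deformation retracts onto $T$. If one is removed, it deformation retracts onto a subsphere $S^{k-1}$, which is one of the factors of $T$. In either case $X_q$ is connected, and each loop in it is homotopic to a loop in $T$. Keeping $w^1$ and $w^2$ fixed, we move this loop over $B$ to a point with $|u^1|,|u^2|>3\eta/2$. Such a point is not in the image of $\iota$, so there the loop contracts.

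Now suppose that $q=\iota(p)$ lies outside the squares, with $-1\leq\varphi(p)<1$. Then $X_q=\{\rho>\varphi(p)\}$ deformation retracts onto the connected subsphere $\{v^1=0\}$. The surface $\Sigma_+\setminus D_+$ is connected, and the two sides $x=c\pm\delta$ of every strip are arcs which end on $\partial\Sigma_+$. Hence $p$ can be joined to $\partial\Sigma_+$ by a path which avoids $D_+$ and the open strips. Keeping $v^1=0$ and $v^2$ fixed, we move a given loop along the image of this path. By (iii) the loop stays in $X$. At the end of the path we have $\varphi=-2$, so the fibre of $X$ is the whole sphere and the loop contracts.
\end{proof}

\subsection{The glued manifold}\label{glued}

Let $N_+$ be a closed connected oriented surface, $L_+\to N_+$ a principal $\T$-bundle and $\varrho:\pi_1(\Sigma_+)\to\pi_1(N_+)$ a homomorphism. Let $N_-=S^2$, and let $L_-$ be the trivial bundle with the trivial connection and its constant section $s_-$. Lemma~\ref{imm} and its counterpart for $\Sigma_-$ give immersions
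$$
\iota_\pm:\Sigma_\pm\to N_\pm ,
$$
where $\iota_+$ induces $\varrho$. We use the same small $\eta$ for both.

The formulae in Lemma~\ref{imm}(ii) are affine, and the connection on $\Sigma$ is the standard one on the strips. Therefore the two sheets of $\iota_\pm$ over a square push it forward to the same connection. We obtain a well defined torsion-free connection on the open set $\iota_\pm(\operatorname{int}\Sigma_\pm)$. Using a partition of unity, choose a torsion-free connection on $N_\pm$ which agrees with it on $\iota_\pm(\{\pm\varphi\geq-3/2\})$. Since $\iota_+$ is not surjective, $L_+$ has a section $s_+$ near $\iota_+(\Sigma_+)$. Choose a connection on $L_+$ for which $s_+$ is parallel over $\iota_+(\Sigma_+)$.

Now \eqref{lift} gives maps $\hat\iota_\pm$ from neighbourhoods of $\hat K_\pm$ to $M_{N_\pm}$ which are local isomorphisms of $2$-Segre structures. By Lemma~\ref{emb} they are injective on the compact sets $\hat K_\pm$. Hence they embed the neighbourhoods $\{\pm f>-\epsilon\}$ for some $\epsilon>0$. Set
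$$
M_\pm=M_{N_\pm}\setminus\hat\iota_\pm(\operatorname{int}\hat K_\pm),\qquad M=M_+\cup_{\hat H}M_- ,
$$
where the boundaries of $M_+$ and $M_-$ are identified with $\hat H$ by $\hat\iota_+$ and $\hat\iota_-$.

The map $\hat\iota_+$ sends $\{-\epsilon<f\leq0\}$ onto a collar of $\partial M_+$, and $\hat\iota_-$ sends $\{0\leq f<\epsilon\}$ onto a collar of $\partial M_-$. Together they identify the open set $\{|f|<\epsilon\}\subset M_\Sigma$ with a neighbourhood of $\hat H$ in $M$. This makes $M$ a compact connected smooth manifold without boundary. It is covered by three open sets, taken from $M_{N_+}$, $M_\Sigma$ and $M_{N_-}$, and the transition maps preserve the $2$-Segre structures and the vertical foliations. Since $\beta$-integrability is a local property by (A), we have proved:

\begin{proposition}\label{struct}
The compact manifold $M$ carries a $\beta$-integrable $2$-Segre structure and a vertical foliation which restrict to the given ones on $M_+$ and $M_-$.
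\end{proposition}

\subsection{The fundamental group}

Let $g$ be the genus of $N_+$.

\begin{proposition}\label{pi}
The group $\pi_1(M)$ is the quotient of $\pi_1(L_+)$ by the normal closure of $(s_+\circ\iota_+)_*\pi_1(\Sigma_+)$. Moreover, $b_2(M)\geq2m-2g$.
\end{proposition}

\begin{proof}
Let $N^\circ_\pm=N_\pm\setminus\iota_\pm(\operatorname{int}D_\pm)$, and let $L_\pm^\circ$ be the restriction of $L_\pm$ to this surface. The bundle $L_\pm^\circ$ is trivial. Thus, by Lemma~\ref{emb}, the maps \eqref{nu} induce isomorphisms
$$
\pi_1(M_\pm)\to\pi_1(L_\pm^\circ).
$$
On $\hat H$, the map $\lambda_{N_\pm}\circ\hat\iota_\pm$ is homotopic to the composition of $\lambda_\Sigma:\hat H\to S\times\T$ with
$$
S\times\T\to L_\pm^\circ,\qquad (p,t)\mapsto s_\pm(\iota_\pm(p))+t .
$$
Indeed, the two maps differ by the real valued function $\log(|\d\iota_\pm(v)|/|v|)$.

By \eqref{onto} and van Kampen's theorem, $\pi_1(M)$ is the pushout of
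$$
\pi_1(L_+^\circ)\longleftarrow\pi_1(S)\times\Z\longrightarrow\pi_1(L_-^\circ).
$$
Since $N_-^\circ$ is a disc and $s_-$ is a global section, the right hand arrow is the projection onto $\Z$. Hence $\pi_1(M)$ is the quotient of $\pi_1(L_+^\circ)$ by the normal closure of $(s_+\circ\iota_+)_*\pi_1(S)$. This normal closure contains the loop $s_+\circ\iota_+|_{\partial D_+}$, and killing that loop turns $\pi_1(L^\circ_+)$ into $\pi_1(L_+)$. As $\pi_1(S)\to\pi_1(\Sigma_+)$ is surjective, the first claim follows.

For the second claim, consider the exact sequence
$$
H_2(M)\to H_1(\hat H)\to H_1(M_+)\oplus H_1(M_-)
$$
with rational coefficients. By \eqref{onto} the middle term has dimension at least $2m+2$. The last term has dimension $(2g+1)+1$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $n\geq3$, let $G$ be a finitely presented group and let $b\geq0$. Then there is a compact connected $2n$-manifold $M$ with $\pi_1(M)\simeq G$ and $b_2(M)\geq b$ which carries a $\beta$-integrable $(2,n)$-Segre structure.
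\end{theorem}

\begin{proof}
Write $G=\langle A_1,\dots,A_g\mid R_1,\dots,R_l\rangle$. Let $N_+$ have genus $g$ and let $L_+$ have Euler number $\pm1$, the sign being chosen so that
$$
\pi_1(L_+)=\Big\langle A_1,B_1,\dots,A_g,B_g,C\ \Big|\ C\text{ central},\ \textstyle\prod_{r}[A_r,B_r]=C\Big\rangle .
$$
Here $C$ is the class of the fibre, and killing it gives $\pi_1(N_+)$. Choose $m\geq1$ with $2m\geq g+l$ and $2m-2g\geq b$. Let $\varrho$ send a free basis of $\pi_1(\Sigma_+)$ to
$$
B_1,\dots,B_g,\ R_1,\dots,R_l,\ 1,\dots,1 ,
$$
and let $M$ be the manifold of Proposition~\ref{struct}.

By Proposition~\ref{pi}, $\pi_1(M)$ is obtained from $\pi_1(L_+)$ by killing these $2m$ elements, each multiplied by some power of $C$. In the quotient every $B_r$ equals a power of $C$, so it is central. Therefore $C=\prod_r[A_r,B_r]=1$. The remaining relations say that all $B_r$ and all $R_1,\dots,R_l$ are trivial. Thus $\pi_1(M)\simeq G$. Finally, $b_2(M)\geq2m-2g\geq b$.
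\end{proof}

A \textit{para-quaternionic structure} on a manifold of dimension $4r\geq8$ is a torsion-free $\GL^+(2,\R)\otimes\GL(2r,\R)$-structure. All frames and immersions of surfaces used above are orientation preserving, so our structures have structure group $\GL^+(2,\R)\otimes\GL(n,\R)$.

\begin{corollary}
For every $n\geq3$ there are infinitely many homotopy types of compact simply connected $2n$-manifolds with a $\beta$-integrable $(2,n)$-Segre structure. For every $r\geq2$, each finitely presented group is the fundamental group of infinitely many compact para-quaternionic $4r$-manifolds, no two of which are homotopy equivalent.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} with $b\to\infty$, taking $n=2r$ for the second statement.
\end{proof}

\section{Reductions}\label{red}

\subsection{Reductions along the vertical leaves}

Consider $M_N$ or one of the glued manifolds $M$, together with a torsion-free $\H$-reduction. By (B), the associated almost complex structure $J=\mathsf j\otimes\id_n$ is integrable. With respect to the coframings \eqref{cof}, $\mathsf j$ is a complex structure on the pullback of the tangent bundle of the base surface. The leaves of the vertical foliation are $J$-invariant, so they are complex submanifolds.

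A basis $(e_1,e_2)$ of the tangent space at a point of the base determines a function $z$ on the fibre over that point, by the condition that $e_1+ze_2$ spans the $(-\i)$-eigenspace of $\mathsf j$. This function takes values in $\C\setminus\R$.

\begin{lemma}\label{hol}
The function $z$ is holomorphic.
\end{lemma}

\begin{proof}
On the fibre we have $\zeta^i_a=\d v^i_a$. So the $(0,1)$-vectors are spanned by
$$
Z_a=\frac{\partial}{\partial v^1_a}+z\,\frac{\partial}{\partial v^2_a}.
$$
By integrability, the bracket
$$
[Z_a,Z_b]=(Z_az)\frac{\partial}{\partial v^2_b}-(Z_bz)\frac{\partial}{\partial v^2_a}
$$
is a linear combination of $Z_1,\dots,Z_k$. It has no components along the vectors $\partial/\partial v^1_1,\dots,\partial/\partial v^1_k$, so it vanishes. Since $k\geq2$, it follows that $Z_az=0$ for all $a$.
\end{proof}

\subsection{The fibred case}

For the manifolds $M_N$, the reduction problem turns out to be the Weyl metrisability problem studied in~\cite{Me2}.

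\begin{theorem}\label{weyl}
The torsion-free $\H$-reductions of $M_N$ correspond bijectively to the pairs $(\mathsf j,\nabla')$, where $\mathsf j$ is a complex structure on $N$ and $\nabla'$ is a torsion-free connection which preserves $\mathsf j$ and has the same unparametrised geodesics as $\nabla$.
\end{theorem}

\begin{proof}
The fibres of $M_N\to N$ are compact and connected. So Lemma~\ref{hol} shows that for a torsion-free reduction, $\mathsf j$ is the pullback of a complex structure on $N$.

Conversely, let $\mathsf j$ be a complex structure on $N$. In \eqref{cof} use a frame with $\mathsf je_1=e_2$; the orientation of the frame plays no role here. The forms $\omega=\omega^1+\i\omega^2$ and $\zeta_a=\zeta^1_a+\i\zeta^2_a$ span the $(1,0)$-forms of $J=\mathsf j\otimes\id_n$. Write the matrix $(\theta^i_j)$, acting on $w\in\C=\R^2$, as $w\mapsto\vartheta w+\chi\bar w$, where $\vartheta$ and $\chi$ are complex $1$-forms on $N$. The structure equations in the proof of Proposition~\ref{block} give
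$$
\d\omega\equiv0,\qquad \d\zeta_a\equiv-\chi\wedge\bar\zeta_a\qquad\text{mod }\ \omega,\zeta_1,\dots,\zeta_k .
$$
Hence $J$ is integrable if and only if $\chi$ is a multiple of $\omega$.

The torsion-free connections with the same unparametrised geodesics as $\nabla$ are those of the form
$$
\nabla'_\xi\xi'=\nabla_\xi\xi'+\Upsilon(\xi)\xi'+\Upsilon(\xi')\xi
$$
for a real $1$-form $\Upsilon=h\omega+\bar h\bar\omega$. Passing to $\nabla'$ replaces $\chi$ by $\chi+\bar h\omega$, and a connection preserves $\mathsf j$ exactly when its form $\chi$ vanishes. So $J$ is integrable if and only if one of these connections preserves $\mathsf j$, and this connection is then unique. The claim follows from (B).
\end{proof}

In particular, taking for $\nabla$ the Levi-Civita connection of any metric on $S^2$ in Example~\ref{spheres} gives a torsion-free $\H$-structure on the simply connected manifold $S^3\times S^{2n-3}$.

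\subsection{The glued case}

The crossings of $\iota_+$ and $\iota_-$ together act on the saddle charts like a horseshoe map. A periodic point of this map obstructs the existence of a reduction.

\begin{theorem}\label{nored}
For sufficiently small $\eta$, the $2$-Segre structure of Proposition~\ref{struct} has no torsion-free $\H$-reduction. In particular, the structures in Theorem~\ref{main} can be chosen to have no such reduction.
\end{theorem}

\begin{proof}
By Lemma~\ref{imm}, the immersion $\iota_+$ has a square whose two strips lie in the first saddle chart, centred at $x=c$ and $x=c'$. Likewise $\iota_-$ has a square whose two strips lie in that chart, centred at $y=d$ and $y=d'$. By Lemma~\ref{imm}(ii) and the symmetry noted in \S\ref{halves}, the identifications which $\iota_+$ and $\iota_-$ make between these strips are given by
$$
\sigma_+(x,y)=\Big(c'+\eta y,\ -\frac{x-c}{\eta}\Big),\qquad
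\sigma_-(x,y)=\Big(\frac{y-d}{\eta},\ d'-\eta x\Big).
$$
The affine map $\sigma_-\circ\sigma_+$ has linear part $\operatorname{diag}(-\eta^{-2},-\eta^2)$. Its fixed point is
$$
p=(x_0,y_0)=\frac{(c-\eta d,\ d'-\eta c')}{1+\eta^2},
$$
and $p'=\sigma_+(p)=(c'+\eta y_0,\ d+\eta x_0)$. As $\eta\to0$ we have $p\to(c,d')$ and $p'\to(c',d)$. So for small $\eta$ these are distinct points in the interior of $S$ which lie in the relevant strips, and
$$
q_\pm:=\iota_\pm(p)=\iota_\pm(p').
$$

Let $\Phi_\pm$ be the fibre of $M_\pm$ over $q_\pm$. It is compact and connected, and its boundary consists of the fibres $\hat H_p$ and $\hat H_{p'}$ of $\hat H$ over $p$ and $p'$. Therefore $\Phi=\Phi_+\cup\Phi_-$ is a compact leaf of the vertical foliation of $M$.

Suppose that $M$ has a torsion-free reduction. Let $z_\pm$ be the function on $\Phi_\pm$ which is determined by the image of $(\partial_x,\partial_y)|_p$ under $\d\iota_\pm$. Both functions extend across the boundary of $\Phi_\pm$, by using the collar $\{|f|<\epsilon\}$, and they are holomorphic by Lemma~\ref{hol}.

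Near $\hat H_p$ the two functions are defined by the same basis of $T_p\Sigma$, so $z_+=z_-$ there. Near $\hat H_{p'}$ they are defined by the bases $\d\sigma_+(\partial_x,\partial_y)$ and $\d\sigma_-^{-1}(\partial_x,\partial_y)$ of $T_{p'}\Sigma$. These differ by the matrix $\operatorname{diag}(-\eta^{-2},-\eta^2)$. Hence near $\hat H_{p'}$ the quotient $z_+/z_-$ is the positive constant $\eta^{4}$ or $\eta^{-4}$.

Since $z_\pm$ take no real values, their principal arguments fit together to a pluriharmonic function on the compact connected complex manifold $\Phi$. By the maximum principle this function is constant. A holomorphic function with constant argument is locally constant, so $z_+$ and $z_-$ are constant. They agree on $\hat H_p$ and differ on $\hat H_{p'}$, which is a contradiction.
\end{proof}

\appendix
\section{}

We record the fact about submersions which was used in Lemma~\ref{emb}.

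\begin{lemma}\label{app}
Let $\pi:X\to Q$ be a surjective submersion with connected fibres onto a connected manifold. If every loop in a fibre is contractible in $X$, then $\pi_*:\pi_1(X)\to\pi_1(Q)$ is an isomorphism.
\end{lemma}

\begin{proof}
A path in $Q$ can be lifted piecewise by local sections, and the pieces can be joined within fibres. Hence $X$ is connected and $\pi_*$ is surjective.

Let $\tilde X\to X$ be the universal covering and $\Pi$ its deck group. By assumption, the preimage of a fibre of $\pi$ is a disjoint union of copies of that fibre, and $\Pi$ permutes these copies simply transitively. Let $\tilde Q$ be the set of all such copies, with the quotient topology.

A section of $\pi$ over a ball $U\subset Q$ has lifts to $\tilde X$ indexed by $\Pi$, and each copy over $U$ meets exactly one of them. The union of the copies which meet a given lift is open, because a path in one fibre of a submersion can be deformed into all nearby fibres. Thus $\tilde Q\to Q$ is a covering with group $\Pi$, and $\tilde X$ is its pullback by $\pi$. The composition of $\pi_*$ with the monodromy $\pi_1(Q)\to\Pi$ is therefore an isomorphism, so $\pi_*$ is injective.
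\end{proof}

\end{document}
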